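# Learning quantum interactions from metastable states in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A many-body system that has been coupled to a heat bath for a random time of order $1/\epsilon$ is $\epsilon$-stationary in trace norm, whatever its size. Existing guarantees for learning its Hamiltonian from such states deteriorate with the number of qubits $n$, and they are empty once $\epsilon\gtrsim1/n$. We remove the factor of $n$ from the precision floor. On lattices of any dimension and at any inverse temperature $\beta\ge1$, we use $e^{O(\beta)}\eta^{-2}\log(n/\delta)$ metastable states to learn the coefficients to mean error $\eta+O_\beta(\epsilon)$, for all $n$ and $\epsilon$. Every coefficient is learned to error $\eta+e^{O(\beta)}\epsilon$ if the terms commute, or if $n\epsilon$ is below a temperature-dependent constant, as the earlier guarantees also require. This floor and the sample complexity are optimal up to the constant in the exponent. Up to a logarithm, the mean-error bound also survives noise of fixed strength on every site. A bound on every coefficient for noncommuting terms at $\epsilon\gg1/n$ remains open.

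## I. Introduction

The interactions of a many-body system can be inferred from its thermal state. After a series of advances [6–9], a lattice Hamiltonian can be learned at any temperature from a number of Gibbs samples logarithmic in the system size. Gibbs states, however, may take exponentially long to form. What a bath reliably delivers is a *metastable* state, one that the thermal dynamics changes only slowly [4].

Wang, Ye and Chen [1] showed that metastable states also determine the Hamiltonian. For $n$ qubits and stationarity error $\epsilon$, they reach precision about $(n\epsilon)^{1/\mathrm{poly}(\beta)}$, and they ask whether the dependence on $n$ is necessary. Waiting for time $T$ gives $\epsilon=2/T$ at every system size. The factor $n$ therefore means that a macroscopic sample must wait a macroscopic time before anything is guaranteed. Better floors are known when each local term of the generator is separately almost stationary [1–3], but waiting is not known to produce such states in a time independent of $n$.

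We show that the precision floor is linear in $\epsilon$, with no factor of $n$, away from a set of exceptional sites of density $O_\beta(\epsilon)$. The system size enters only through the number of these sites. There are none when $n\epsilon$ is small or when the terms commute.

### A. Setup

We use the model of Ref. [1]. There are $n$ qubits on $\Lambda\subset\mathbb Z^D$, with Hamiltonian
$$H=H(h)=\sum_{j=1}^m h_jP_j,\qquad h\in[-1,1]^m .$$
The $P_j$ are known, distinct, nonidentity Pauli strings of diameter at most $r_0$. Each site meets at most $d$ terms, and so does each term. The geometric parameters $D,r_0,d$ are fixed, and $\beta$ is known. We pick a site $x_j$ in the support of each $P_j$.

The dynamics is the detailed-balanced Lindbladian of Ref. [5] with single-site Pauli jumps,
$$\mathcal L=-i[H,\cdot\,]+\sum_{i\in\Lambda}\mathcal D_i ,$$
written out in Appendix A. A state is *$\epsilon$-metastable* if $\|\mathcal L[\sigma]\|_1\le\epsilon$. All results also hold if the Hamiltonian term is dropped.

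Put $b=\beta+\beta^{-1}$. The notation $O(\cdot)$ and $\mathrm{poly}(\cdot)$ hides only geometric constants. Two kinds of constant recur, and both may change from line to line:
$$K=e^{O(b)},\qquad C=e^{\mathrm{poly}(b)} .$$

### B. Main results

**Theorem I.1 (Learning without a system-size factor).** Let $0<\eta,\delta\le1/2$. Suppose we receive independent, possibly different, $\epsilon$-metastable states. There is an algorithm that measures
$$N=K\,\eta^{-2}\log(n/\delta)$$
of them one at a time and runs in expected time $nN\,\mathrm{polylog}(1/\eta)$. With probability at least $1-\delta$, its output $\hat h$ satisfies the following.

(a) For all $n$ and $\epsilon$,
$$\frac1n\sum_j|\hat h_j-h_j|\le\eta+C\epsilon .$$

(b) If $n\epsilon\le1/C$, then
$$\max_j|\hat h_j-h_j|\le\eta+K\epsilon .$$

(c) If the $P_j$ commute, the bound in (b) holds for all $n$ and $\epsilon$.

The algorithm does not need to know $\epsilon$. Part (c) covers classical spin systems and stabilizer memories. If $H$ is translation invariant on a box, averaging equivalent coefficients in (a) gives error $O(\eta)+C\epsilon$ on each of them, for all $n$.

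The table compares guarantees for $\epsilon$-metastable inputs, omitting logarithms in the earlier floors. The second row converts global to local metastability using Refs. [1, 4], which gives $\|\mathcal D_i[\sigma]\|_1\le C\sqrt{\epsilon(n+\log(1/\epsilon))}$.

| | Floor for $n\epsilon\le1/C$ | Floor for larger $\epsilon$ | Samples $/\,(\eta^{-2}\log\frac n\delta)$ |
|---|---|---|---|
| Ref. [1] | $C(n\epsilon)^{1/\mathrm{poly}(b)}$ | no guarantee | $C\,\mathrm{polylog}(1/\eta)$ |
| Refs. [2, 3], converted | $C\sqrt{n\epsilon}$ | no guarantee | $K\,\mathrm{polylog}(1/\eta)$ at best |
| Theorem I.1 | $K\epsilon$ | $C\epsilon$ in mean; $K\epsilon$ if commuting | $K$ |

For $\beta\ge1$, the floor $K\epsilon$ and the sample complexity match known lower bounds up to the constant in the exponent (Appendix E).

Evolving any state for a uniformly random time in $[0,T]$ makes it $2/T$-metastable [4, Lemma II.1]. This gives the following corollary.

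**Corollary I.2 (Waiting times).** From arbitrary initial states, evolution time $T=C/\eta$ per sample suffices for mean error $2\eta$. Error $2\eta$ on every coefficient is reached with $T=K/\eta+Cn$ in general, and with $T=K/\eta$ for commuting terms.

Ref. [1] also treats a generator within $\mu$ of $\mathcal L$ in diamond norm. Noise acting on every site violates that assumption by a factor of $n$. Our second theorem allows such noise, and it shows that the mean error is small in every large cube.

**Theorem I.3 (Noise on every site).** Suppose instead that the inputs satisfy
$$\Big\|\Big(\mathcal L+\sum_{x\in\Lambda}\mathcal E_x\Big)[\sigma]\Big\|_1\le\epsilon .\tag{I.1}$$
Here each $\mathcal E_x$ is an unknown Hermiticity-preserving, trace-annihilating map that acts within distance $r_0$ of $x$ and has $\|\mathcal E_x\|_\diamond\le\mu$. With probability at least $1-\delta$, the same algorithm achieves, for every cube $Q$ of every side length $\ell$,
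$$\ell^{-D}\sum_{j:\,x_j\in Q}|\hat h_j-h_j|\le\eta+C\alpha\log(2+1/\alpha),\qquad\alpha=\epsilon+\mu+1/\ell .$$
If the terms commute, then $\max_j|\hat h_j-h_j|\le\eta+K(\epsilon+\mu)$.

### C. Related works

**Learning from metastable states.** Besides Ref. [1], the closest works are those of Bergamaschi [2] and Yang [3]. Both assume local metastability, $\max_i\|\mathcal D_i[\sigma]\|_1\le\zeta$, and omit the Hamiltonian term. Bergamaschi introduced the stationarity test, linked it to Fisher information, and obtained the floor $C\zeta$. Yang ran projected gradient steps on this test and obtained sample complexity $\tilde O(e^{O(\beta)}\eta^{-2}\log(n/\delta))$ with floor $\tilde O(e^{O(\beta)}\zeta)$.

Our update rule is Yang's, with the Hamiltonian term restored. So is the use of a temperature-independent bandwidth to obtain $e^{O(\beta)}$. Yang's coercivity inequality already separates the residual at the true parameters from the hypothesis on the state, and part (b) builds on that separation. Parts (a) and (c) and Theorem I.3 concern states that are not known to be locally metastable. To our knowledge they have no earlier counterpart.

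**Learning from Gibbs states.** The twirling argument in Appendix C is due to Chen, Anshu and Nguyen [6]. At $\epsilon=0$, Theorem I.1 removes the $\mathrm{polylog}(1/\eta)$ factor from their sample complexity and from Yang's. Such a bound was known at high temperature [7] and for chains [10]. We obtain it by randomizing the truncation radius, as in unbiased multilevel Monte Carlo [11].

**Classical dynamics.** Jayakumar et al. [12] learn classical models under approximate detailed balance. Part (c) needs only approximate stationarity, though it is restricted to lattices. Our count of exceptional sites in a cube is a quantum form of Holley's free-energy argument [13]. It uses the fact that added noise makes the logarithm of a state Lipschitz, as in work on Wasserstein continuity of entropy [16, 17].

## II. Proof idea

For a guess $g$, the learner measures the drift of each term under the guessed dynamics,
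$$F_j(g)=\mathrm{Tr}\big(P_j\,\mathcal L^{g}[\sigma]\big),$$
and moves $g$ in the direction $F(g)$. Metastability gives $|F_j(h)|\le\epsilon$ directly, with no factor of $n$. It remains to show that $F(g)-F(h)$ points toward $h$. The argument has three steps, which we describe from last to first.

**From informative sites to learning.** The quantity $-\langle g-h,F(g)-F(h)\rangle$ is a sum of contributions from individual sites. We call a site *informative* if its contribution controls the nearby coefficient errors. We measure the error in a norm weighted around one chosen coefficient. The iteration contracts this norm, and an uninformative site affects it only by an amount that decays exponentially with distance.

**From local equilibrium to informative sites.** Every full-rank state is the exact Gibbs state of its modular Hamiltonian $\tilde H=-\beta^{-1}\log\sigma$. Suppose approximate detailed balance (ADB) holds in one ball, with a small *constant* error. We show that $H$ and $\tilde H$ then generate nearly the same correlation functions there. This is a quantitative, local version of the fact that the KMS condition characterizes the modular flow [18]. We may therefore replace $H$ by $\tilde H$, for which the contribution of the site is exactly an entropy production.

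**From metastability to local equilibrium.** The total entropy production is at most $Cn\epsilon$. Ref. [1] uses this as a bound at each site, which is the source of its factor $n$. We need only a constant threshold, so we use it to count the sites that exceed the threshold. For commuting terms we bypass ADB, because the monotonicity of the transition rates makes every site informative.

## III. Discussion

**What remains open.** For noncommuting terms and $\epsilon\gg1/n$, we do not bound every coefficient. Our estimates allow a sparse set of sites to be held out of equilibrium by free energy arriving from far away.

**The obstruction to removing $n$ from ADB.** Ref. [1] notes that an $n$-independent ADB bound would remove the system size from its theorem. Proposition E.1 shows that such a bound would imply that every stationary measure of a stochastic Ising model on $\mathbb Z^D$ is Gibbs. Holley and Stroock proved this for $D\le2$ [14]. To our knowledge it is open for $D\ge3$ [15, Problem IV.7.1]. Part (c) shows that learning those very models does not depend on the answer.

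## Appendix A: Preliminaries

Distances are in the maximum norm, and $|i-j|$ means $|i-x_j|$ when $j$ labels a term. We write $j\ni i$ if $P_j$ acts on site $i$. The ball of radius $r$ about $i$ is $B_r(i)$, and $\mathcal A_r$ is the algebra of operators supported in it.

A Hamiltonian $H(g)$ is *admissible* if $g\in[-1,1]^m$, and an index $g$ stands for $H(g)$. We write $\mathrm{tr}$ for the normalized trace and $X_G(t)=e^{iGt}Xe^{-iGt}$. The KMS norm $\|X\|_\sigma=\|\sigma^{1/4}X\sigma^{1/4}\|_2$ satisfies
$$\|X\|_\sigma^2\le\|X\sqrt\sigma\|_2\,\|X^\dagger\sqrt\sigma\|_2\le\|X\|^2.\tag{A.1}$$

### 1. Thermal dynamics and known facts

Define
$$f(t)=(2/\pi)^{1/4}\beta^{-1/2}e^{-t^2/\beta^2},\qquad\gamma(\omega)=e^{-\max(\beta\omega+1/2,\,0)},\qquad w(t)=\frac1{\beta\cosh(2\pi t/\beta)} .$$
For any Hermitian $G$ and any jump $A\in\{X_i,Y_i,Z_i\}$, set
$$\hat A_G(\omega,t)=\frac1{\sqrt{2\pi}}\int f(t')e^{-i\omega t'}A_G(t+t')\,dt',\qquad N(t)=\int\gamma(\omega)\hat A_G(\omega,t)^\dagger\hat A_G(\omega,t)\,d\omega,$$
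$$\mathcal L_A^G[\sigma]=-i[\Theta,\sigma]+\int\gamma(\omega)\hat A_G(\omega,0)\,\sigma\,\hat A_G(\omega,0)^\dagger d\omega-\tfrac12\{N(0),\sigma\},\qquad\Theta=\int_0^\infty\frac{N(t)-N(-t)}{\beta\sinh(2\pi t/\beta)}dt .$$
Then $\mathcal D_i^G$ is the sum of $\mathcal L^G_A$ over the three jumps at $i$, and $\mathcal L^G=-i[G,\cdot]+\sum_i\mathcal D_i^G$.

For full-rank $\sigma$, put $J=\log\sigma+\beta G$. The entropy production and the ADB error are
$$\mathsf{EP}_A=-\mathrm{Tr}\big(J\mathcal L^G_A[\sigma]\big),\qquad\mathsf{ADB}_A=\iint\gamma(\omega)w(t)\,\big\|\mathfrak d(\hat A_G(\omega,t))\big\|_2^2\,d\omega\,dt,$$
where $\mathfrak d(X)=X\sqrt\sigma-\sqrt\sigma\,e^{\beta G/2}Xe^{-\beta G/2}$. We use five known facts. The first three hold for every Hermitian $G$.

**(F1)** $\mathcal L_A^G[e^{-\beta G}]=0$ [5].

**(F2)** By Ref. [4, Theorem B.1], as restated in Ref. [1, Appendix B],
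$$\mathsf{EP}_A=\int_{-1/2}^{1/2}\!dz\iint h_z(\omega)g_z(t)\,\big\|\sigma^{\frac14+\frac z2}[\hat A_G(\omega,t),J]\sigma^{\frac14-\frac z2}\big\|_2^2\,d\omega\,dt,$$
$$h_z(\omega)=e^{z\beta\omega-\frac{z^2}2-\frac18-\frac12|\beta\omega-z|},\qquad g_z(t)=\frac{2\cos(\pi z)\cosh(2\pi t/\beta)}{\beta[\cosh(4\pi t/\beta)+\cos2\pi z]} .$$
For $|z|\le1/4$ we have $h_z\ge\frac34e^{-\beta|\omega|}$ and $g_z\ge w/\sqrt2$. The mean of the squared norms at $z$ and $-z$ is at least the value at $0$. Hence
$$\mathsf{EP}_A\ge\tfrac14\iint e^{-\beta|\omega|}w(t)\,\big\|[\hat A_G(\omega,t),J]\big\|_\sigma^2\,d\omega\,dt.\tag{A.2}$$

**(F3)** $\mathsf{ADB}_A\le C\,\mathsf{EP}_A$ [1, Theorem B.1].

**(F4)** For admissible $G$ [1, Appendices A and B],
$$\|\hat A_G(\omega,t)\|\le Ce^{-|\omega|/4d},\qquad\|e^{\beta G/2}\hat A_G(\omega,t)e^{-\beta G/2}\|\le Ce^{\beta|\omega|/2}.$$

**(F5)** (Lieb–Robinson [19].) Let the coefficients be at most $3$ in size, possibly time dependent, and let $X$ be supported on $S$. Keeping only the terms within distance $r$ of $S$ changes the evolved operator by at most $O(|S|)\|X\|e^{O(|t|)-r}$.

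### 2. The generator as a bilinear form

For an operator-valued path $a(t)$, define
$$\|a\|^*_\sigma=\sup_te^{-|t|/\beta}\|a(t)\sqrt\sigma\|_2\;\le\;\|a\|^*=\sup_te^{-|t|/\beta}\|a(t)\|.$$

**Lemma A.1.** There is a real-bilinear form $\mathcal B_\sigma$, linear in $\sigma$ and independent of $G$, such that for Hermitian $O$,
$$\mathrm{Tr}\big(O\mathcal L^G_A[\sigma]\big)=\mathcal B_\sigma\big(A_G,[A_G,O]\big),\qquad|\mathcal B_\sigma(a,c)|\le O(1)\,\|a\|^*_\sigma\|c\|_\sigma^* .$$

*Proof.* Let $\mathsf S_{\phi,s}(a)$ send a vector $\psi$ to the square-integrable function $t\mapsto\phi(t-s)a(t)\psi$. Let $\Gamma$ be the Fourier multiplier $\gamma$, so that $0\le\Gamma\le1$. For $a=A_G$,
$$N(s)=\mathsf S_{f,s}^\dagger\Gamma\mathsf S_{f,s},\qquad\partial_s\mathsf S_{f,s}=-\mathsf S_{f',s},\qquad\Theta=\int k(s)N'(s)\,ds,$$
where $k(s)=\int_{|s|/\beta}^\infty du/\sinh(2\pi u)$. Expanding the commutators with $O$ gives the identity, with
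$$\mathcal B_\sigma(a,c)=-\mathrm{Re}\,\mathrm{Tr}\,\sigma\Big\{\mathsf S_{f,0}(a)^\dagger\Gamma\mathsf S_{f,0}(c)+2i\!\int\! k(s)\big[\mathsf S_{f',s}(a)^\dagger\Gamma\mathsf S_{f,s}(c)+\mathsf S_{f,s}(a)^\dagger\Gamma\mathsf S_{f',s}(c)\big]ds\Big\}.$$
We have $\|\mathsf S_{f,s}(a)\sqrt\sigma\|_2\le O(e^{|s|/\beta})\|a\|_\sigma^*$. The same bound holds for $f'$ with an extra factor $1/\beta$. Since $\int k(s)e^{2|s|/\beta}ds=O(\beta)$, Cauchy–Schwarz finishes the proof. ∎

**Lemma A.2 (Quasi-locality).** There is $\xi=O(b)$ such that, for admissible $g,g'$ and every state $\sigma$,
$$\big|\mathrm{Tr}\big(P_j(\mathcal D_i^{g'}-\mathcal D_i^{g})[\sigma]\big)\big|\le\mathrm{poly}(b)\sum_le^{-(|i-j|+|i-l|)/\xi}\,|g'_l-g_l|,\tag{A.3}$$
$$\big\|(\mathcal D_i^{g'}-\mathcal D_i^{g})[\sigma]\big\|_1\le\mathrm{poly}(b)\sum_le^{-|i-l|/\xi}\,|g'_l-g_l|.\tag{A.4}$$

*Proof.* Let $a=A_g$ and $a'=A_{g'}$. By Lemma A.1, the difference of the generators tested against $O$ is
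$$\mathcal B_\sigma(a'-a,[a',O])+\mathcal B_\sigma(a,[a'-a,O]).$$
Duhamel's formula gives
$$a'(t)-a(t)=i\sum_l(g'_l-g_l)\int_0^t\big[(P_l)_{g'}(t'),\,(a(t-t'))_{g'}(t')\big]\,dt' .$$

Consider the commutator of the integrand with $P_j$, and put $\ell=\max(|i-j|,|i-l|)$. Truncate both evolved operators to radius $\ell/5$ using (F5). Once $\ell$ exceeds a geometric constant, the truncated double commutator vanishes. Indeed, if $|i-l|\ge\ell/2$, the inner commutator vanishes. Otherwise $P_j$ is disjoint from both operators.

The double commutator therefore has norm
$$O(1)\min\{1,e^{O(|t|)-\ell/5}\}\le O(1)\,e^{|t|/2\beta-2\ell/\xi}$$
for a suitable $\xi=O(b)$. The same argument bounds the integrand itself with $\ell=|i-l|$, and $[a'(t),P_j]$ with $\ell=|i-j|$. Inserting these bounds into Lemma A.1 proves both claims. ∎

## Appendix B: Metastability and local equilibrium

**Definition B.1.** A site $i$ is *$p$-equilibrated* for $\sigma$ if there are an admissible $H'$ and a full-rank $\sigma'$ such that:

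- $H'$ agrees with $H$ on the terms inside $B_p(i)$;
- the marginals of $\sigma$ and $\sigma'$ on $B_p(i)$ differ by at most $e^{-p}$ in trace norm;
- the pair $(H',\sigma')$ has $\mathsf{ADB}_A\le e^{-p}$ for every jump in $B_p(i)$.

### 1. From metastability to equilibrium at most sites

**Lemma B.2.** Let $p=\mathrm{poly}(b)$.

(a) If $\sigma$ is $\epsilon$-metastable, at most $Cn\epsilon$ sites fail to be $p$-equilibrated.

(b) Under (I.1), at most $C\ell^D\alpha\log(2+1/\alpha)$ sites fail in any cube $Q$ of side $\ell$, where $\alpha=\epsilon+\mu+1/\ell$.

*Proof.* (a) We use the regularization of Refs. [1, 4]. Take $H'=H$ and $\sigma'=(1-\theta)\sigma+\theta\rho$, where $\rho$ is the Gibbs state and $\theta=e^{-p}/2$. Since $\theta\rho\le\sigma'\le I$, operator monotonicity gives
$$\|\log\sigma'-\log\rho\|\le\log(1/\theta)+n\log2+2\beta m .$$
The Hamiltonian term produces no entropy, so
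$$\sum_A\mathsf{EP}_A=-\mathrm{Tr}\big(\mathcal L[\sigma'](\log\sigma'-\log\rho)\big)\le\mathrm{poly}(b)\,n\epsilon .$$
By (F3), at most $Cn\epsilon$ jumps have $\mathsf{ADB}_A>e^{-p}$. Each affects at most $(2p+1)^D$ sites.

(b) We may assume $\alpha\le1/C$, since otherwise the bound is trivial. Let $H'$ keep the terms inside $Q$. Let $\mathcal N$ depolarize each site of $Q$ independently with probability $\alpha$. Let $\sigma'$ equal $\mathcal N[\sigma]$ on $Q$, tensored with the maximally mixed state outside. Then $J=\log\sigma'+\beta H'$ is supported in $Q$.

For $S\subset Q$, write $\mathcal T_S$ for complete depolarization of $S$. Then
$$\alpha^{|S|}\mathcal T_S[\sigma']\le\sigma'\le4^{|S|}\mathcal T_S[\sigma'].$$
So $J$ is within $M|S|$ of an operator acting trivially on $S$, where $M=\log(4/\alpha)+\beta d$. Consequently, for any $S\subset\Lambda$,
$$\mathrm{Tr}_SX=0\quad\Longrightarrow\quad|\mathrm{Tr}(JX)|\le M\,|S\cap Q|\,\|X\|_1.\tag{B.1}$$
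The channel $\mathcal N$ preserves the condition $\mathrm{Tr}_SX=0$.

Telescoping over truncation radii and using (A.4), write $\mathcal L^G=\sum_{x,r}\mathcal L^G_{x,r}$ for admissible $G$. Each piece annihilates the trace, acts on $B_r(x)$, and depends only on the terms there. Its norm on Hermitian inputs is at most $\mathrm{poly}(b)e^{-r/2\xi}$. Now
$$\sum_A\mathsf{EP}_A=-\mathrm{Tr}\,J\Big([\mathcal L^{H'},\mathcal N][\sigma]+\mathcal N(\mathcal L^{H'}-\mathcal L)[\sigma]+\mathcal N\mathcal L[\sigma]\Big).$$
We apply (B.1) piece by piece.

- Commuting a piece with $\mathcal N$ multiplies its norm bound by $O(\alpha|B_r|)$. The first term is thus at most $\mathrm{poly}(b)M\alpha\ell^D$.
- In the second term, pieces inside $Q$ cancel, and pieces disjoint from $Q$ contribute zero. The remaining pieces give $\mathrm{poly}(b)M\ell^{D-1}$.
- By (I.1), the third term is $O(M(\epsilon+\mu)\ell^D)$.

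Hence $\sum_A\mathsf{ADB}_A\le C\ell^D\alpha\log(2+1/\alpha)$. Discard the $O(p\ell^{D-1})$ sites within distance $p$ of the boundary of $Q$. At every other site the marginals differ by at most $2\alpha(2p+1)^D\le e^{-p}$, and we count as in (a). ∎

### 2. From approximate detailed balance to the modular flow

In this subsection $H$ is any admissible Hamiltonian, $\sigma$ is full rank, and $\tilde H=-\beta^{-1}\log\sigma$. Fix a site $i$.

A *letter of size $p$* is an operator $X_{H+W}(t)$ with $X,W\in\mathcal A_p$, $W=W^\dagger$, $\|X\|\le1$, $\|W\|\le p$ and $|t|\le p$. A *word* $\mathcal W$ is a product of at most four letters. We write $\tilde{\mathcal W}$ for the same word with $H$ replaced by $\tilde H$.

**Proposition B.3.** For each $p\ge b$ there is $p'=\mathrm{poly}(p)$ with the following property. If $\mathsf{ADB}_A\le e^{-p'}$ for all jumps in $B_{p'}(i)$, then every word of size $p$ satisfies
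$$\|(\mathcal W-\tilde{\mathcal W})\sqrt\sigma\|_2\le e^{-p}.$$

*Proof.* Let $\varepsilon$ bound the ADB errors in the ball.

*Step 1: local operators have small defect.* This step follows the product estimate of Ref. [1, Appendix B]. With $c_0=(\sqrt{2\pi}f(0))^{-1}$ we have $A=c_0\int\hat A_H(\omega,0)\,d\omega$. For $p_1\ge b$, put $s=e^{-p_1}$ and
$$A^\natural=\frac{c_0}s\int_0^sdt\int_{-\Omega}^\Omega\hat A_H(\omega,t)\,d\omega .$$
By (F4) and Cauchy–Schwarz, a suitable $\Omega=\mathrm{poly}(p_1)$ gives
$$\|A^\natural-A\|=O(s),\qquad\|e^{\beta H/2}A^\natural e^{-\beta H/2}\|\le e^{\mathrm{poly}(p_1)},\qquad\|\mathfrak d(A_H^\natural(t))\|_2\le e^{\mathrm{poly}(p_1)+\pi|t|/\beta}\sqrt\varepsilon .$$
The defect obeys the product rule
$$\mathfrak d(XY)=X\mathfrak d(Y)+\mathfrak d(X)\,e^{\beta H/2}Ye^{-\beta H/2}.$$
A contraction $Y\in\mathcal A_p$ is a combination of at most $4^q$ Pauli strings, where $q=(2p+1)^D$, with coefficients of modulus at most one. Replace every single-site factor $A$ by $A^\natural$, taking $p_1=O(q)$ sufficiently large. The resulting operator $Y^\natural$ satisfies
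$$\|Y^\natural-Y\|\le e^{-p}/8,\qquad\|\mathfrak d(Y^\natural_H(t))\|_2\le e^{\mathrm{poly}(p)+\pi|t|/\beta}\sqrt\varepsilon .\tag{B.2}$$

*Step 2: the two flows agree on local vectors.* On Hilbert–Schmidt space, let $\mathcal M=[\tilde H,\cdot\,]$ and $U_t=e^{it\mathcal M}$. Let $Y_\nu$ be the component of $Y^\natural$ with $[H,Y_\nu]=\nu Y_\nu$. Then
$$\mathfrak d(Y_\nu)=\big(1-e^{-\beta(\mathcal M-\nu)/2}\big)(Y_\nu\sqrt\sigma).$$
Set $Y^\flat=\sum_\nu e^{-s^2\nu^2}Y_\nu$. This is an average of $Y^\natural$ over times of order $s$. Since $\|[H,Y]\|\le2dq$, our choice of $p_1$ gives $\|Y^\flat-Y\|\le e^{-p}/4$.

For $|t|\le p$, the function
$$\Phi_t(z)=\frac{e^{izt}-1}{1-e^{-\beta z/2}}$$
is analytic and bounded by $e^{\mathrm{poly}(p)}$ on the strip $|\mathrm{Im}\,z|\le2\pi/\beta$. Shifting contours gives, uniformly in real $y$,
$$\Phi_t(y-\nu)e^{-s^2\nu^2}=\int k_y(u)e^{i\nu u}du,\qquad|k_y(u)|\le e^{\mathrm{poly}(p)-2\pi|u|/\beta}.$$
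Functional calculus in $\mathcal M$ now yields
$$U_t(Y^\flat\sqrt\sigma)-Y^\flat_H(t)\sqrt\sigma=\sum_\nu e^{i\nu t}\Phi_t(\mathcal M-\nu)e^{-s^2\nu^2}\mathfrak d(Y_\nu)=\int k_{\mathcal M}(u)\,\mathfrak d\big(Y_H^\natural(t+u)\big)\,du .$$
By (B.2), this has norm at most $e^{\mathrm{poly}(p)}\sqrt\varepsilon$. For $\varepsilon\le e^{-\mathrm{poly}(p)}$ we obtain
$$\|U_t(Y\sqrt\sigma)-Y_H(t)\sqrt\sigma\|_2\le e^{-p}.\tag{B.3}$$

*Step 3: perturbations.* For a contraction $Z\in\mathcal A_p$, put
$$Z_t=e^{i(H+W)t}Ze^{-iHt},\qquad U^W_t(\Xi)=e^{i(\tilde H+W)t}\,\Xi\,e^{-i\tilde Ht}.$$
We have $Z_t=c_tZ_H(t)$, where $c_t$ is unitary and $\dot c_t=ic_tW_H(t)$. By (F5), for every $p_2\ge p$ the operator $Z_t$ is within $e^{-p_2}$ of a contraction in $\mathcal A_{O(p_2)}$. The two Duhamel formulas are
$$Z_t=Z_H(t)+i\!\int_0^t\!(WZ_{t'})_H(t-t')\,dt',\qquad U_t^W\Xi=U_t\Xi+i\!\int_0^t\!U_{t-t'}\big(W\,U^W_{t'}\Xi\big)dt' .$$
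Subtract them with $\Xi=Z\sqrt\sigma$. Apply (B.3), at scale $O(p_2)$, to $Z$ and to the local approximants of $WZ_{t'}/p$. Grönwall's inequality bounds the difference by $O(p^2e^{p^2-p_2})$. Taking $p_2=O(p^2)$ sufficiently large gives
$$\|U_t^W(Z\sqrt\sigma)-Z_t\sqrt\sigma\|_2\le e^{-p}.\tag{B.4}$$

*Step 4: words.* A letter acts as
$$X_{\tilde H+W}(t)\,\Xi=U^W_t\big(X\,U^W_{-t}\Xi\big),\qquad X_{H+W}(t)\,Z=(XZ_{-t})_t .$$
Starting from $Z=I$, apply (B.4) twice per letter. After each application, replace the new operator by a local approximant. All the maps are contractions, so the errors add. The scale is enlarged only a bounded number of times, so $p'$ is polynomial in $p$. ∎

## Appendix C: From local equilibrium to informative tests

For an admissible guess $g$, write $v=g-h$ and $V=H(v)$. Define
$$I_i(g)=-\mathrm{Tr}\big(V(\mathcal D_i^g-\mathcal D_i^h)[\sigma]\big),\qquad\|v\|_i^2=\sum_j\frac{e^{-|i-j|/R}}{(1+|i-j|)^{2D}}\,v_j^2,$$
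and let $c_*=\sum_{x\in\mathbb Z^D}(1+|x|)^{-2D}$. A site $i$ is *informative* for $\sigma$ if every admissible $g$ satisfies
$$I_i(g)\ge\kappa\Big(\sum_{j\ni i}v_j^2-\frac1{2c_*}\|v\|_i^2\Big).\tag{C.1}$$

**Theorem C.1.** There are $\kappa=e^{-O(b)}$ and $R,p'=\mathrm{poly}(b)$ such that the following hold.

(a) Every $p'$-equilibrated site is informative.

(b) If the terms commute, (I.1) holds, and $\epsilon+\mu\le1/K$, then every site is informative.

### 1. Equilibrated sites

*Proof of (a).* We will choose, in this order, a geometric constant $s_0$, then $\kappa$, then $R$, and then $p$. The radius $p'$ is the one given by Proposition B.3, enlarged if necessary. Let $(H',\sigma')$ be as in Definition B.1, and put $\tilde H=-\beta^{-1}\log\sigma'$.

*Step 1: truncating the error.* Take $R\ge2\xi+r_0$, and set $v_j=0$ whenever $|i-j|>R$. By (A.3) and Cauchy–Schwarz, this changes $I_i$ by at most
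$$\mathrm{poly}(b)\,e^{-R/2\xi}\|v\|_i^2.\tag{C.2}$$
From now on $v$ is the truncated vector, which we may assume is nonzero. Let $u_0=\sum_j|v_j|$ and $V_0=V/u_0$. Then $\|V_0\|\le1$, $u_0=O(R^D)$, and $u_0\le O(R^{2D})\|v\|_i$.

*Step 2: passing to the modular Hamiltonian.* For $0\le u\le\max(1,u_0)$, define
$$\psi(u)=\mathrm{Tr}\big(V_0\mathcal D_i^{H+uV_0}[\sigma]\big)-\mathrm{Tr}\big(V_0\mathcal D_i^{\tilde H+uV_0}[\sigma']\big).$$
We claim that $|\psi(u)|=O(e^{-p/b})$, provided $p$ is a sufficiently large multiple of $R^D$. To see this, use Lemma A.1, in which the times $|t|>p$ contribute $O(e^{-p/\beta})$.

For $|t|\le p$, the coefficients of $H+uV_0$ are at most $3$ in size. By (F5) we may truncate this Hamiltonian to $B_{p'}(i)$, replace $\sigma$ by $\sigma'$, and restore the exterior terms of $H'$. The total cost is $O(e^{-p})$. Proposition B.3 with $W=uV_0$ then replaces $H'$ by $\tilde H$, again at cost $O(e^{-p})$. This proves the claim.

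For any Hermitian $G$ we have $\|\partial_u^kA_{G+uV_0}(t)\|\le(2|t|)^k$. Lemma A.1 therefore gives $|\psi''|=O(b^2)$. Taylor's formula with step $\frac12e^{-p/2b}$ gives $|\psi'|=O(b^2e^{-p/2b})$.

By (F1), $\mathcal D_i^{\tilde H}[\sigma']=0$. Hence $u_0(\psi(u_0)-\psi(0))=\tilde I-I_i$, where $\tilde I=-\mathrm{Tr}(V\mathcal D_i^{\tilde H+V}[\sigma'])$. It follows that
$$|I_i-\tilde I|\le O\big(b^2R^{4D}e^{-p/2b}\big)\|v\|_i^2 .\tag{C.3}$$
The error is quadratic in $v$, which is what keeps the final floor linear in $\epsilon$.

*Step 3: entropy production.* For $\tilde G=\tilde H+V$ we have $\log\sigma'+\beta\tilde G=\beta V$. So (A.2) gives
$$\tilde I\ge\frac\beta4\sum_{A\text{ at }i}\iint e^{-\beta|\omega|}w(t)\,\big\|[\hat A_{\tilde G}(\omega,t),V]\big\|^2_{\sigma'}\,d\omega\,dt .$$
Fix a real even Schwartz function $\phi$ whose transform $\chi(\omega)=\int\phi(t)e^{i\omega t}dt$ is supported in $[-1,1]$ and has $\chi(0)=1$. Put $s=s_0\min(1,\beta)$ and $\phi_s(t)=\phi(t/s)/s$. For any $G$, define
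$$A_G^\diamond=\frac{c_0}s\int_0^s\!dt\!\int\!\chi(s\omega)\hat A_G(\omega,t)\,d\omega=\frac1s\int_0^s\!dt\!\int\!\phi_s(t')e^{-t'^2/\beta^2}A_G(t+t')\,dt' .$$
Only frequencies $|\omega|\le1/s$ occur, and $\beta/s=O(b)$. Cauchy–Schwarz therefore yields
$$\tilde I\ge e^{-O(b)}\sum_{A\text{ at }i}\big\|[A^\diamond_{\tilde G},V]\big\|^2_{\sigma'}.\tag{C.4}$$

*Step 4: faithfulness.* Let $S$ be the union of the supports of the terms $j\ni i$. The operator $Y=[A,V]$ is supported on $S$. Average over Pauli strings $P,P'$ on $S$. The operator $\Sigma=\mathbb E\,P\sqrt{\sigma'}P$ acts trivially on $S$, and $\Sigma\ge4^{-|S|}\sqrt{\sigma'}$. Hence
$$\mathbb E\,\|PYP'\|_{\sigma'}^2=\mathrm{tr}(Y^\dagger Y)\,\mathrm{Tr}\,\Sigma^2\ge16^{-|S|}\,\mathrm{tr}(Y^\dagger Y).$$
Fix a pair $P,P'$ that attains this bound. Write $P^\sharp_G=\int\phi_s(t)P_G(t)\,dt$, and set
$$Z=P^\sharp_{H'}[A^\diamond_{H'+V},V]P'^\sharp_{H'},\qquad\tilde Z=P^\sharp_{\tilde H}[A^\diamond_{\tilde G},V]P'^\sharp_{\tilde H}.$$
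We compare $PYP'$, $Z$ and $\tilde Z$ through three estimates.

(i) $\|Z-PYP'\|\le O(s_0)\|v\|_i$. Indeed, $\|P^\sharp_{H'}-P\|=O(s)$, and the time kernel of $A^\diamond$ has total mass $1-O(s_0^2)$. Moreover, (F5) applied to $[H'+V,A]$ gives
$$\|[A_{H'+V}(t)-A,P_j]\|\le O(|t|)\,(1+|t|)^{2D}(1+|i-j|)^{-2D}.$$
Integrate this against the kernel and sum over $j$.

(ii) $\|Z-\tilde Z\|_{\sigma'}\le O(u_0/p)$. The operator $Z/u_0$ is an integral of differences of words, and so is its adjoint. Apply Proposition B.3 and (A.1). The kernels have mass $O(1/p)$ at times beyond $p$.

(iii) $\|\tilde Z\|_{\sigma'}\le e^{O(b)}\|[A^\diamond_{\tilde G},V]\|_{\sigma'}$. The evolution of $P^\sharp_{\tilde H}$ under $\tilde H$ is entire of exponential type $1/s$, and it is bounded by $\|\phi\|_1$ at real times. The Phragmén–Lindelöf principle gives $\|\sigma'^{\pm1/4}P^\sharp_{\tilde H}\sigma'^{\mp1/4}\|\le\|\phi\|_1e^{\beta/4s}$.

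Together these show that
$$e^{O(b)}\big\|[A^\diamond_{\tilde G},V]\big\|_{\sigma'}\ge4^{-|S|}\sqrt{\mathrm{tr}(Y^\dagger Y)}-O\big(s_0+R^{2D}/p\big)\|v\|_i .$$
Pauli orthogonality gives $\sum_A\mathrm{tr}(Y^\dagger Y)=8\sum_{j\ni i}v_j^2$. Insert these into (C.4) and use $(x-y)_+^2\ge x^2/2-y^2$. For every sufficiently small $\kappa=e^{-O(b)}$,
$$\tilde I\ge\kappa\Big(\sum_{j\ni i}v_j^2-O\big(s_0+R^{2D}/p\big)^2\|v\|_i^2\Big).$$
The constant in the last $O(\cdot)$ does not depend on $s_0$, and $\kappa$ does not depend on $R$ or $p$.

We now make the choices. Take $s_0$ small, and fix $\kappa$. Take $R=\mathrm{poly}(b)$ so that (C.2) is at most $\kappa\|v\|_i^2/6c_*$. Finally, take $p=\mathrm{poly}(b)$ so that (C.3) and the negative term above obey the same bound. This proves (C.1). ∎

### 2. Commuting terms

*Proof of (b).* Let $\mathcal C$ be the commutative algebra generated by the $P_j$. For $G=H(g)$, let $G_A$ be the sum of the terms of $G$ that anticommute with $A$. Then $A_G(t)=Ae^{-2iG_At}$ and $\Theta=0$. For $O\in\mathcal C$,
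$$(\mathcal L^G_A)^\dagger[O]=\bar\gamma(-2G_A)\,(AOA-O),$$
where $\bar\gamma$ is the convolution of $\gamma$ with a centered Gaussian of variance $\beta^{-2}$.

The function $\bar\gamma$ is decreasing, and $|\bar\gamma'|\le\beta$. For $|\nu|\le2d$, both $\bar\gamma(\nu)$ and $|\bar\gamma'(|\nu|)|$ are at least $e^{-O(b)}$. Therefore $I_i=\sum_{A\text{ at }i}\mathrm{Tr}(\sigma Y_A)$, where
$$Y_A=4V_A^2\int_0^1|\bar\gamma'|(-2H_A-2uV_A)\,du\ \ge0 .$$
Conjugation by $A$ reverses the sign of the argument of $\bar\gamma'$. It follows that
$$\mathrm{tr}\,Y_A\ge e^{-O(b)}\,\mathrm{tr}\,V_A^2,\qquad\|Y_A\|\le4\beta d\,\mathrm{tr}\,V_A^2 .$$

It remains to compare $\sigma$ with the normalized trace. Let $0\le Y\in\mathcal C$ be supported on the set $S$ of Step 4, and let $A'$ be a jump on $S$. The formula for the generator gives
$$\mathcal L^\dagger[Y]\ge e^{-O(b)}A'YA'-3|S|\,Y .$$
By (I.1), $\mathrm{Tr}(\sigma\mathcal L^\dagger[Y])\le O(\epsilon+\mu)\|Y\|$. Hence
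$$\mathrm{Tr}(\sigma Y)\ge e^{-O(b)}\mathrm{Tr}(\sigma A'YA')-O(\epsilon+\mu)\|Y\| .$$
Iterating at most $|S|$ times replaces $A'$ by any Pauli string on $S$. Averaging over these strings gives
$$\mathrm{Tr}(\sigma Y)\ge e^{-O(b)}\,\mathrm{tr}\,Y-O(\epsilon+\mu)\|Y\| .$$
Take $Y=Y_A$ and sum over $A$. For $\epsilon+\mu\le1/K$ we obtain $I_i\ge e^{-O(b)}\sum_{j\ni i}v_j^2$. This implies (C.1) once $\kappa$ is small enough. ∎

## Appendix D: Learning protocol and error analysis

**Algorithm.** Start from $g=0$. In each round $t=1,\dots,T$:

1. Use fresh states to estimate every $F_j(g)$ to accuracy $\eta_t$. Call the estimates $\hat F_j$.
2. Replace each $g_j$ by $g_j+\tau\hat F_j$, clipped to $[-1,1]$.

Output the final $g$. The parameters $\tau$, $T$ and $\eta_t$ are fixed below.

### 1. Measuring the tests

**Lemma D.1.** Let $0<\eta'\le1$, and let $g$ be admissible. From $\mathrm{poly}(b)\,\eta'^{-2}\log(2m/\delta')$ independent states with average $\bar\sigma$, one can estimate all the numbers $\mathrm{Tr}(P_j\mathcal L^g[\bar\sigma])$ to accuracy $\eta'$, with failure probability at most $\delta'$. The expected time per state is $n\,\mathrm{poly}(b,\log(2/\eta'))$.

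*Proof.* For $r\ge r_0$, let $M_j^{(r)}$ be the observable $(\mathcal L^{g})^\dagger[P_j]$ computed with only the terms inside $B_r(x_j)$. It is supported in that ball. Put $M_j^{(r_0-1)}=0$ and $M_{j,r}=M_j^{(r)}-M_j^{(r-1)}$. By (A.3),
$$\|M_{j,r}\|\le c_r/2,\qquad c_r=\mathrm{poly}(b)\,e^{-r/2\xi}.$$
Discarding the levels beyond $r_{\max}=O(\xi\log(b/\eta'))$ causes bias at most $\eta'/4$.

At level $r$, color the terms with $n_r=O((r+1)^D)$ colors so that balls of equal color are disjoint. Let $Z=\sum_{r\le r_{\max}}n_rc_r$, which is at most $\mathrm{poly}(b)$.

For each incoming state, draw $r$ with probability $n_rc_r/Z$, and draw a color uniformly. For each $j$ of that color, perform the $\pm1$-valued measurement whose mean is the expectation of $M_{j,r}/c_r$. Record $Z$ times the outcome, and record $0$ for every other $j$.

The record for $j$ is bounded by $Z$, and its mean is the expectation of $M_j^{(r_{\max})}$ in that state. All coordinates thus refer to the same average state $\bar\sigma$. Hoeffding's inequality and a union bound give the sample count.

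For the running time, Ref. [5, Section III] block-encodes the filtered jumps and the coherent term using controlled Hamiltonian evolution for time $\beta$ times polylogarithmic factors. Each $M_{j,r}$ therefore has a block encoding, to any inverse-polynomial accuracy in $b/\eta'$, with normalization and cost $\mathrm{poly}(b,\log(2/\eta'))$. Uniform singular value amplification [20] changes the normalization to $c_r$ at a further cost factor of order $1+1/c_r$. A Hadamard test then performs the measurement, and we keep the total implementation bias below $\eta'/4$. A given term is measured at level $r$ with probability $c_r/Z$, which cancels the amplification factor in expectation. ∎

### 2. One refinement step

Fix a site $y$ and a length $L\ge R+8\xi$. Put $\lambda_x=e^{-|x-y|/L}$ and $\lambda_j=\lambda_{x_j}$. Let $\|v\|_\lambda^2=\sum_j\lambda_jv_j^2$, with inner product $\langle\cdot,\cdot\rangle_\lambda$.

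**Lemma D.2.** There are $L=e^{O(b)}$ and $\tau,\varrho=e^{-O(b)}$ with the following property. Let $\mathcal X$ be the set of uninformative sites for $\sigma$, and suppose that
$$z=\hat F-\big(F(g)-F(h)\big).$$
Then the error $v^+$ after one update satisfies
$$\|v^+\|_\lambda^2\le(1-\varrho)\|v\|_\lambda^2+K\|z\|_\infty^2+K\sum_{i\in\mathcal X}\lambda_i .$$

*Proof.* Let $E=F(g)-F(h)$ and $\Delta_{ij}=\mathrm{Tr}(P_j(\mathcal D_i^g-\mathcal D_i^h)[\sigma])$. Then
$$\langle v,E\rangle_\lambda=-\sum_i\lambda_iI_i+\sum_{i,j}(\lambda_j-\lambda_i)v_j\Delta_{ij}+\frac12\sum_{j,l}(\lambda_j-\lambda_l)v_jv_l\,\mathrm{Tr}\big(\sigma\,i[P_l,P_j]\big).$$
The last sum is the Hamiltonian term, symmetrized using the antisymmetry of the commutator.

The weights vary slowly:
$$|\lambda_x-\lambda_{x'}|\le\frac{|x-x'|}L\,e^{|x-x'|/L}\lambda_{x'} .$$
Together with (A.3) and $2|v_jv_l|\le v_j^2+v_l^2$, this bounds the last two sums by $\mathrm{poly}(b)\|v\|_\lambda^2/L$. The bound (A.3) also gives $\|E\|_\lambda\le\mathrm{poly}(b)\|v\|_\lambda$.

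Since $L\ge R$, we have $\sum_i\lambda_i\|v\|_i^2\le c_*\|v\|_\lambda^2$. Also $\sum_i\lambda_i\sum_{j\ni i}v_j^2\ge\|v\|_\lambda^2$. At a site of $\mathcal X$, both sides of (C.1) are at most $\mathrm{poly}(b)$ in size. Summing (C.1) and taking $L=\mathrm{poly}(b)/\kappa$ gives
$$\langle v,E\rangle_\lambda\le-\frac\kappa4\|v\|_\lambda^2+\mathrm{poly}(b)\sum_{i\in\mathcal X}\lambda_i .$$

Clipping decreases the error in each coordinate, so
$$\|v^+\|_\lambda^2\le\|v\|_\lambda^2+2\tau\langle v,E+z\rangle_\lambda+2\tau^2\big(\|E\|_\lambda^2+\|z\|_\lambda^2\big).$$
Use $2\langle v,z\rangle_\lambda\le\frac\kappa8\|v\|_\lambda^2+\frac8\kappa\|z\|_\lambda^2$ and $\|z\|^2_\lambda\le O(L^D)\|z\|_\infty^2$. Choose $\tau=\kappa/\mathrm{poly}(b)$ so that $2\tau\|E\|_\lambda^2\le\frac\kappa8\|v\|_\lambda^2$. The claim follows with $\varrho=\tau\kappa/4$. ∎

### 3. Putting everything together

*Proof of Theorems I.1 and I.3.* Theorem I.1 corresponds to $\mu=0$. With sufficiently large constants $K$, choose
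$$T=\lceil K\log(2/\eta)\rceil,\qquad\eta_t=\min\Big\{1,\ \frac\eta K(1-\varrho/2)^{-(T-t)/2}\Big\},\qquad\delta_t=\frac{\delta}{2(T-t+1)^2}.$$
The failure probabilities sum to less than $\delta$. Going backward from the last round, $\eta_t^{-2}$ decreases geometrically until it reaches one. Lemma D.1 therefore gives $K\eta^{-2}\log(n/\delta)$ states in total, and the stated running time.

The average state $\bar\sigma_t$ of round $t$ satisfies (I.1) by convexity. Its residual at the true parameters is thus at most $\epsilon+O(\mu)$ in every coordinate. So $\|z\|_\infty\le\eta_t+\epsilon+O(\mu)$ in Lemma D.2.

Let $\mathcal X_t$ be the set of uninformative sites for $\bar\sigma_t$. Iterate Lemma D.2 with $y=x_j$, starting from $\|v\|_\lambda^2=O(L^D)$, and take square roots. For every $j$,
$$|\hat h_j-h_j|\le\frac\eta d+K(\epsilon+\mu)+K\sum_{t=1}^T(1-\varrho)^{(T-t)/2}\sum_{i\in\mathcal X_t}e^{-|i-j|/2L}.\tag{D.1}$$
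Each claim now follows from (D.1).

- **Theorem I.1(a).** Theorem C.1(a) and Lemma B.2(a) give $|\mathcal X_t|\le Cn\epsilon$. Sum (D.1) over the $m\le dn$ terms.
- **Theorem I.1(b).** If $Cn\epsilon<1$, every $\mathcal X_t$ is empty.
- **Commuting terms, in both theorems.** If $\epsilon+\mu\le1/K$, Theorem C.1(b) makes every $\mathcal X_t$ empty. Otherwise the claim is trivial, because all errors are at most $2$.
- **Cubes in Theorem I.3.** Sum (D.1) over $x_j\in Q$. Sites of $\mathcal X_t$ outside $Q$ contribute at most $K\ell^{D-1}$. Those inside are counted by Lemma B.2(b). ∎

## Appendix E: Lower bounds and an obstruction

**Optimality.** Gibbs states are $0$-metastable, so the sample lower bound $\Omega(e^{\beta}\beta^{-2}\eta^{-2}\log(n/\delta))$ of Ref. [7] applies.

For the floor, Yang [3] sharpens an example from Ref. [1, Appendix E]. For $\beta\ge1$ and small $\epsilon$, one diagonal single-qubit state is $\epsilon$-metastable for two fields along $Z$ that differ by $\Omega(\epsilon e^\beta/\beta)$. The Hamiltonian term vanishes on this state. Adding noninteracting, maximally mixed qubits does not change $\|\mathcal L[\sigma]\|_1$. The floor in Theorem I.1(b) and (c) is therefore unavoidable for every $n$, up to the constant in the exponent.

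**Proposition E.1.** Fix $\beta$ and the geometric parameters. Suppose every full-rank $\epsilon$-metastable state satisfies $\max_A\mathsf{ADB}_A\le\varphi(\epsilon)$, where $\varphi$ is independent of $n$ and tends to zero with $\epsilon$. Take any classical Hamiltonian on $\mathbb Z^D$ with these parameters. Then every stationary measure of the spin-flip dynamics with rates $2\bar\gamma(\Delta E)$ is a Gibbs measure.

*Proof.* On diagonal states, $\mathcal L$ is this spin-flip dynamics (Appendix C 2). Restrict a stationary measure $\pi$ to a box, and evolve it under the dynamics of the box for a uniformly random time in $[0,T]$. The resulting state $\sigma$ is full rank and $2/T$-metastable.

By Ref. [4, Theorem C.2], $\|\mathcal L_A[\sigma]\|_1\le C\sqrt{\mathsf{ADB}_A}$, and the right side is at most $C\sqrt{\varphi(2/T)}$. For fixed $T$, finite speed of propagation shows that the local marginals of $\sigma$ converge to those of $\pi$ as the box grows. Now let $T\to\infty$. Every single-site generator then annihilates $\pi$. This is the detailed-balance relation for each spin flip, which is equivalent to the Gibbs property [15, Chapter IV]. ∎
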